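\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,fullpage}
\newcommand{\Cc}{\mathbf{C}}
\newcommand{\Qq}{\mathbf{Q}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\Gg}{\mathbf{G}}
\newcommand{\Ff}{\mathbf{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\PGL}{PGL}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Sidon varieties and a Brill--Noether theorem in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $3d-1$ is the least dimension of a commutative algebraic group containing a $d$-dimensional variety whose geometric points form a Sidon set. We also show that every closed $d$-dimensional subvariety of a complex abelian variety of dimension at most $2hd-2$ carries two distinct effective zero-cycles of degree $h\geq2$ with the same sum. This extends the Brill--Noether existence theorem for pencils, and the bound is within two of the truth for all $h$ and $d$.
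\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $h\geq2$. A subset $S$ of an abelian group is a \emph{$B_h$ set} if
\begin{equation}\label{eq-bh}
x_1+\cdots+x_h=x_{h+1}+\cdots+x_{2h},\qquad x_i\in S,
\end{equation}
holds only when the two sides have the same terms up to order. The $B_2$ sets are the \emph{Sidon sets}. Following \cite{ffk}, we call $S$ a \emph{symmetric Sidon set} with center $a$ if $S=a-S$ and all other solutions for $h=2$ satisfy $x_1+x_2=a$.

Forey, Fres\'an and Kowalski \cite{ffk} proved that a curve in a generalized jacobian of dimension at least two is a Sidon set or a symmetric Sidon set. In dimension two this accounts for the five classical dense constructions. Their first closing question asks what other examples algebraic geometry can provide, and points towards subvarieties of higher dimension. We determine how large such subvarieties can be.

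Let $G$ be a connected commutative algebraic group over an algebraically closed field $k$. A \emph{$B_h$ variety} in $G$ is an irreducible locally closed subvariety $X$ of positive dimension such that $X(k)$ is a $B_h$ set. \emph{Sidon varieties} and \emph{symmetric Sidon varieties} are defined in the same way. No smoothness or non-degeneracy is assumed.

\begin{theorem}\label{th-main}
Let $n=\dim G$, and let $X\subset G$ have dimension $d$. Assume that $k$ has characteristic zero or that $h=2$.
\begin{enumerate}
\item If $X$ is a $B_h$ variety, then $n\geq(2h-1)d-h+1$.
\item If $X$ is a complete $B_h$ variety, then $n\geq2hd-1$.
\item If $X$ is a symmetric Sidon variety, then $n\geq3d-1$. If it is also complete, then $n\geq4d-2$.
\end{enumerate}
\end{theorem}

For a curve of genus $g$ in its jacobian, part (2) says that there is a non-constant function of degree at most $h$ as soon as $g\leq2h-2$. This is the Brill--Noether existence theorem for pencils \cite[Ch.~V]{acgh}. So that theorem is a special case of a fact about all subvarieties of all complex abelian varieties: the sum map on $\mathrm{Sym}^hX$ is never injective when $2hd\geq n+2$. Comparing the dimensions of source and target gives this only for $hd>n$.

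The bounds are sharp, or sharp up to an additive term independent of $d$.

\begin{theorem}\label{th-sharp}
Let $d\geq1$.
\begin{enumerate}
\item If $r+s=3d-1$, then $\Gg_a^r\times\Gg_m^s$ contains a Sidon variety of dimension $d$. In characteristic $2$ we require $r=0$.
\item Suppose that $k$ has characteristic zero or that $G$ is semiabelian. If $\dim G\geq(2h-1)d+1$, then $G$ contains a $B_h$ variety of dimension $d$. If $\dim G\geq2hd+1$, it contains one that is smooth and closed.
\item For $d=1$, every bound in Theorem~\ref{th-main} is attained.
\end{enumerate}
\end{theorem}

Section~\ref{sec-tools} states the results that we quote. Sections~\ref{sec-finite} and~\ref{sec-simple} discuss the consequences for finite groups and give examples of a different nature. The two theorems are proved in Section~\ref{sec-proofs}.

\begin{remark}
(1) The method for Theorem~\ref{th-main}(1) comes from invariant theory. Dufresne \cite{duf} and Dufresne and Jeffries \cite{dj} bound the size of separating sets by means of connectedness and local cohomology of the union of the graphs of a finite linear group. Their method covers polynomial maps between vector spaces, and we localize it at a smooth point of $X$. For graphs of quadratic maps, the number $3d-1$ is Hopf's bound for non-singular complex bilinear maps.

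(2) Theorem~\ref{th-main}(2) is global and needs a different argument. The closest results known to us are the Barth--Lefschetz and connectedness theorems for abelian varieties (see Debarre \cite{deb}), which assume some form of non-degeneracy. The use of holomorphic $2$-forms in our proof is inspired by Mumford \cite{mum}.

(3) The theorems concern sets that remain Sidon over the algebraic closure, as all the examples of \cite{ffk} do. They do not settle the conjecture of Eberhard and Manners \cite{em} on arbitrary dense Sidon sets.
\end{remark}

\subsection*{Notation}
Algebraic groups are smooth. We write $\mathfrak S_h$ for the symmetric group. Homology and cohomology have rational coefficients.

\section{Connectedness and subspace arrangements}\label{sec-tools}

We use three standard results.

\smallskip\noindent(A) \emph{Grothendieck's connectedness theorem} \cite[Exp.~XIII, Th.~2.1]{sga2}. Let $R$ be a complete noetherian local domain of dimension $m$, and let $I$ be a proper ideal generated by $n$ elements. A closed subset of $\operatorname{Spec}(R/I)$ whose complement is disconnected has dimension at least $m-n-1$.

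\smallskip\noindent(B) \emph{Unions of Stein manifolds}. Let $f_1,\dots,f_n$ be holomorphic on a ball in $\Cc^c$, and let $M$ be the complement of their common zeros. Then $H^i(M)=0$ for $i\geq c+n$. Indeed, the sets $\{f_j\neq0\}$ and their intersections are Stein, so they have no cohomology above degree $c$ by the Andreotti--Frankel theorem. The Mayer--Vietoris spectral sequence gives the claim.

\smallskip\noindent(C) \emph{The Goresky--MacPherson formula} \cite[Part~III, Th.~A]{gm}. Let $M$ be the complement of finitely many proper linear subspaces of $\Cc^c$ whose intersection is $\{0\}$. Let $P$ be the poset of non-zero intersections of one or more of these subspaces. Then the reduced homology $\widetilde H_j(P)$ of the order complex of $P$ is a direct summand of $\widetilde H^{2c-2-j}(M)$.

\section{Sidon varieties over finite fields}\label{sec-finite}

Suppose that $G$ and a Sidon variety $X\subset G$ are defined over $\Ff_q$. By the Lang--Weil estimate,
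\[
|X(\Ff_{q^m})|\sim|G(\Ff_{q^m})|^{d/n}\qquad(m\to\infty).
\]
We call $d/n$ the \emph{exponent} of $X$. It should be compared with the counting bound $1/2$, and with the exponent $1/3$ that Babai and S\'os \cite{bs} obtain by a random choice. Since $d/n>1/3$ means $n\leq3d-1$, Theorems~\ref{th-main} and~\ref{th-sharp} give the following.

\begin{corollary}
In every characteristic, the exponents greater than $1/3$ of Sidon varieties are exactly
\[
\frac12,\ \frac25,\ \frac38,\ \dots,\ \frac d{3d-1},\ \dots
\]
Symmetric Sidon varieties have no other exponents greater than $1/3$. In particular, an exponent greater than $2/5$ occurs only for a curve in a group of dimension two.
\end{corollary}

Thus the dense examples of \cite{ffk} have no analogue in higher dimension. For complete varieties the restriction is stronger: if $d\geq2$, the exponent is at most $2/7$, or $1/3$ in the symmetric case. The surface in an abelian fivefold mentioned at the end of \cite{ffk} has many additive quadruples. Theorem~\ref{th-main} shows that no closed surface in an abelian fivefold is a Sidon set or a symmetric Sidon set.

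It is essential that the Sidon property be required over the algebraic closure. Over a single finite field, the non-trivial solutions may all be irrational, as happens for a Weil restriction of a Sidon curve. Here is another instance. It uses unique factorization, in the manner of the constructions from primes surveyed in \cite[\S6]{em}.

\begin{proposition}\label{pr-primes}
Fix $d\geq1$. Let $C$ be a hyperelliptic curve of genus $2d$ over $\Ff_q$, with involution $\iota$ and jacobian $J$, and let $\delta$ be a divisor of degree one. The classes $P-d\delta$, for closed points $P\neq\iota P$ of degree $d$, form a symmetric Sidon set of size $(1/d+o(1))|J(\Ff_q)|^{1/2}$ as $q\to\infty$.
\end{proposition}

\begin{proof}
An effective divisor of degree at most $2d$ that moves in a pencil is special. It therefore contains a fiber $x+\iota x$ of the hyperelliptic map. It follows that our classes are distinct. It also follows that if $P_1+P_2$ is linearly equivalent to a different divisor $P_3+P_4$, then $P_2=\iota P_1$. The class of $P+\iota P$ does not depend on $P$, which gives the center. Finally, the Weil bounds show that there are $q^d/d+O_d(q^{d/2})$ points of degree $d$, of which $O_d(q^{d/2})$ are stable under $\iota$, and that $|J(\Ff_q)|\sim q^{2d}$.
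\end{proof}

\section{Some simple groups with large Sidon sets}\label{sec-simple}

Galois twisting also gives dense examples in a non-commutative algebraic group. A subset $S$ of a group is Sidon (of the second kind, see \cite{bs,bt}) if $g_1g_2^{-1}=g_3g_4^{-1}$ with $g_i\in S$ implies $g_1\in\{g_2,g_3\}$.

\begin{proposition}
The group $\Gamma=\PGL_3(\Ff_q)$ contains a Sidon set of size $q^4-q^2-q=(1-o(1))|\Gamma|^{1/2}$.
\end{proposition}

This size is asymptotically optimal, and $\Gamma$ is simple when $q\not\equiv1\pmod3$. We apply the point--line construction of \cite{em} to the action of $\Gamma$ on the plane of order $q^4$, which is familiar in finite geometry (see \cite{moor}).

\begin{proof}
Let $\Omega\subset\Pp^2(\Ff_{q^4})$ be the set of points that lie on no $\Ff_q$-rational line. Any three of the four conjugates of a point are cyclically consecutive. So, by the Moore determinant, the conjugates of a point of $\Omega$ form a projective frame. Given two points of $\Omega$, a unique projectivity carries the first frame to the second. By uniqueness it is defined over $\Ff_q$. Hence $\Gamma$ acts simply transitively on $\Omega$.

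Fix $P\in\Omega$, and a line $L$ whose coefficients are linearly independent over $\Ff_q$. By duality, $L$ has trivial stabilizer. It has no $\Ff_q$-point, so it meets the $q^2+q+1$ rational lines in distinct points. Therefore $S=\{g\in\Gamma\mid gP\in L\}$ has $q^4-q^2-q$ elements. If $g_1g_2^{-1}=g_3g_4^{-1}=\gamma\neq1$, then $g_1P$ and $g_3P$ both lie on the distinct lines $L$ and $\gamma L$. Thus $g_1=g_3$.
\end{proof}

\section{Proofs}\label{sec-proofs}

The $B_h$ property is unaffected by an extension of algebraically closed fields. In characteristic zero we may therefore take $k=\Cc$. We divide the proof of Theorem~\ref{th-main} into four cases:
\begin{enumerate}
\item[(a)] $X$ is complete, $k=\Cc$, and $h$ is arbitrary;
\item[(b)] $X$ is complete and is Sidon or symmetric Sidon, in any characteristic;
\item[(c)] $X$ is arbitrary, $k=\Cc$, and $h$ is arbitrary;
\item[(d)] $X$ is arbitrary and is Sidon or symmetric Sidon, in any characteristic.
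\end{enumerate}

\begin{proof}[Case \emph{(a)}]
After a translation, $X$ contains $0$ and generates an abelian subvariety $A$ of $G$. Put $m=2h$, and suppose for a contradiction that $\dim A\leq md-2$. Let $\eps_i=1$ for $i\leq h$ and $\eps_i=-1$ for $i>h$. Define
\[
\pi\colon X^m\to A,\qquad \pi(z)=\sum_i\eps_iz_i,\qquad W=\pi(X^m).
\]
The $B_h$ property says that $\pi^{-1}(0)$ is contained in the union of the abelian subvarieties
\[
A_\tau=\{z\in A^m\mid z_{h+i}=z_{\tau(i)}\text{ for }1\leq i\leq h\},\qquad\tau\in\mathfrak S_h.
\]

Let $V$ be the Lie algebra of $A$. For a smooth point $z$ of $X^m$, regard $T_i=T_{z_i}X$ as a subspace of $V$, and put
\[
K_z=\Bigl\{t\in T_1\oplus\cdots\oplus T_m\ \Big|\ \sum_it_i=0\Bigr\}.
\]
The map $t\mapsto(\eps_it_i)$ identifies $K_z$ with the kernel of $d\pi_z$. Let $e$ be the least value of $\dim K_z$, so that $e\geq2$. Let $U$ be the open set where $\dim K_z=e$ and $T_i\cap T_j=0$ for all $i\neq j$. It is stable under all permutations of the $m$ coordinates. It is non-empty because $X$ is Sidon, so that the sum map $X^2\to A$ has finite fibers.

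By generic smoothness, a general fiber $F$ of $X^m\to W$ is reduced of pure dimension $e$, and $F\cap U$ is dense in $F$. Its tangent space at $z\in F\cap U$ is $\ker d\pi_z$.

\smallskip
\emph{Step 1: integrals that vanish on $F$.} Let $p_i\colon A^m\to A$ be the projections. For a translation-invariant $2$-form $\alpha$ on $A$, put $\Omega_\alpha=\sum\eps_ip_i^*\alpha$. We claim that
\begin{equation}\label{eq-vanish}
\int_F\Omega_\alpha\wedge\beta=0
\end{equation}
for every invariant form $\beta$ of degree $2e-2$ on $A^m$.

Let $W^\circ$ be a dense open subset of $W$ over which $\pi$ is flat. We may assume that $F$ lies over a point $w\in W^\circ$. Since $W$ is irreducible and contains $0$, there is a morphism from a smooth connected curve $T$ to $W$ whose image contains $w$ and $0$. Pull back the family of fibers to the preimage of $W^\circ$ in $T$, and take the schematic closure in $T\times X^m$. The result is flat and proper over $T$. Hence $F$ is homologous in $A^m$ to a cycle supported on $\pi^{-1}(0)$. Each component of this cycle lies in some $A_\tau$, and $\Omega_\alpha$ vanishes identically on $A_\tau$. Invariant forms are closed, so \eqref{eq-vanish} follows.

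\smallskip
\emph{Step 2: each projection of $F$ has rank at most one.} Fix an invariant K\"ahler form $\omega$ on $A$. Put $\omega_i=p_i^*\omega$ and $\kappa=\sum\omega_i$. Take $\alpha$ holomorphic and $\beta=\overline{\Omega}_\alpha\wedge\kappa^{e-2}$ in \eqref{eq-vanish}. The integrand is a positive constant times the squared norm of $\Omega_\alpha|_F$ times the volume form. So $\Omega_\alpha$ vanishes on the smooth locus of $F$. As $\alpha\in\bigwedge^2V^*$ is arbitrary, we obtain
\begin{equation}\label{eq-wedge}
\sum_i\eps_i\,t_i\wedge t_i'=0\quad\text{in }\textstyle\bigwedge^2V,\qquad\text{for all }t,t'\in K_z.
\end{equation}
This holds for $z$ in a dense subset of $U$. The spaces $K_z$ form a vector bundle on $U$, so it holds for all $z\in U$.

The definition of $K_z$ does not involve the signs. For $i\leq h<j$, we may therefore exchange the $i$-th and $j$-th coordinates of $z$, $t$ and $t'$, and apply \eqref{eq-wedge} again. Subtracting the two identities gives $t_i\wedge t_i'=t_j\wedge t_j'$. Since $T_i\cap T_j=0$, both sides vanish. Thus every projection $K_z\to T_i$ has rank at most one. Consequently $e\leq m$, and $\omega_i\wedge\omega_i$ vanishes on $F$ for every $i$.

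\smallskip
\emph{Step 3: a symmetry of intersection numbers.} For $I\subset\{1,\dots,m\}$ of size $e$, put $\omega_I=\bigwedge_{i\in I}\omega_i$ and $N_I=\int_F\omega_I$. These numbers do not depend on the general fiber $F$. Let $r=\dim W$, and let $\sigma\colon A^m\to A$ be the sum without signs. Then
\[
N_I\int_W\omega^r=\int_{X^m}\omega_I\wedge\pi^*\omega^r=\int_{X^m}\omega_I\wedge\sigma^*\omega^r.
\]
The first equality is integration along the fibers. For the second, note that $-1$ acts trivially on the even-degree homology of $A$. The automorphism $z\mapsto(\eps_iz_i)$ of $A^m$ therefore preserves the homology class of $X^m$, and it also preserves each $\omega_i$.

The last integral is independent of $I$, because $X^m$ and $\sigma$ are invariant under permutations. So all the $N_I$ have a common value $N$. By Step~2,
\[
e!\binom me N=\int_F\kappa^e>0.
\]

Finally, apply \eqref{eq-vanish} with $\alpha=\omega$ and $\beta=\omega_1\wedge\cdots\wedge\omega_{e-1}$. Using Step~2 once more, we find
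\[
0=N\sum_{i\geq e}\eps_i=-N(\eps_1+\cdots+\eps_{e-1}).
\]
The sum in parentheses is positive, since $1\leq e-1\leq m-1$. This contradiction proves that $n\geq\dim A\geq2hd-1$.
\end{proof}

\begin{proof}[Case \emph{(b)}]
Put $e=2$ if $X$ is Sidon, and $e=3$ if it is symmetric with center $a$. Suppose that $4d-n\geq e$. Consider the morphisms $X^4\to G$ given by
\[
\pi=x_1+x_2-x_3-x_4,\qquad u_1=x_1-x_3,\qquad u_2=x_1-x_4,\qquad u_3=x_1+x_2.
\]
Embed $G$ in a projective space. Choose hyperplanes $H_1$ and $H_2$ that avoid $0$ and, in the symmetric case, a hyperplane $H_3$ that avoids $a$. Let $Y\subset X^4$ be the closed set where $u_i\in H_i$ for $1\leq i\leq e$. The hypothesis on $X$ implies that $0\notin\pi(Y)$.

Let $z$ be a general point of $X^4$, and let $F$ be an irreducible component through $z$ of the fiber of $\pi$. Then $F$ is projective of dimension at least $e$. The values of $\pi$ and $u_1$ determine $x_1-x_3$ and $x_2-x_4$, and a non-zero element of $G$ is a difference of points of $X$ in at most two ways. Hence $u_1|_F$ is generically finite onto its image. The same holds for $u_2$. It also holds for $u_3$, since $\pi$ and $u_3$ determine $x_1+x_2$ and $x_3+x_4$, which differ from $a$ at $z$.

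The line bundles $u_i^*\mathcal O(1)$ on $F$ are therefore nef and big, so the product of their $e$ first Chern classes is non-zero. The sections defined by the $H_i$ must then have a common zero, that is, $F$ meets $Y$. Thus $\pi(Y)$ is dense in $\pi(X^4)$. It is closed because $Y$ is complete, so it contains $0$. This is a contradiction.
\end{proof}

\begin{proof}[Case \emph{(c)}]
Identify a neighborhood of a smooth point of $X$ with a neighborhood of $0$ in $\Cc^d$. Put
\[
E=\{z\in(\Cc^d)^{2h}\mid z_1=0\},\qquad c=\dim E=(2h-1)d.
\]
In a small ball around $0$ in $E$, equation \eqref{eq-bh} is given by $n$ holomorphic functions. By the $B_h$ property, its solutions are the points of the subspaces
\[
E_\tau=\{z\in E\mid z_{h+i}=z_{\tau(i)}\text{ for }1\leq i\leq h\},\qquad\tau\in\mathfrak S_h.
\]
Let $M$ be their complement in the ball. It is homeomorphic to their complement in $E$. The intersection of all the $E_\tau$ is $\{0\}$, so we may form the poset $P$ of (C).

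Each element of $P$ has dimension $jd$ for some $j$ with $1\leq j\leq h-1$. Hence the order complex of $P$ has dimension at most $h-2$.

Partition $\{1,\dots,h\}$ into $b\geq2$ intervals, and let $Q\subset\mathfrak S_h$ be the subgroup preserving each interval. For a coset $\tau Q$, the intersection of the $E_\rho$ with $\rho\in\tau Q$ consists of the $z\in E_\tau$ for which $i\mapsto z_{h+i}$ is constant on each interval. It has dimension $(b-1)d>0$. At its general point the $b$ values are distinct, so it is contained in $E_\rho$ only for $\rho\in\tau Q$.

The poset of all these cosets therefore embeds in $P$, with the order reversed. It is the poset of non-empty proper faces of the permutohedron of dimension $h-1$, so its order complex is a sphere of dimension $h-2$. As $P$ has no simplices of higher dimension, $\widetilde H_{h-2}(P)\neq0$. By (C), we have $H^{2c-h}(M)\neq0$. By (B), it follows that $2c-h\leq c+n-1$, which is the required bound.
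\end{proof}

\begin{proof}[Case \emph{(d)}]
Choose a smooth point $x$ of $X$. In the symmetric case, choose it with $2x\neq a$ if this is possible. Let $R$ be the completed local ring of $X^4$ at $(x,x,x,x)$. It is regular of dimension $4d$, and the equation $x_1+x_2=x_3+x_4$ defines a closed subset $Z$ of $\operatorname{Spec}R$ by $n$ equations.

By hypothesis, $Z$ is the union of $\{x_1=x_3,\ x_2=x_4\}$ and $\{x_1=x_4,\ x_2=x_3\}$. There is one exception: if $X$ is symmetric and $2y=a$ for all $y\in X$, there is a third piece $\{x_1=x_2,\ x_3=x_4\}$. The pieces have dimension $2d$, and any two meet exactly in the small diagonal, which has dimension $d$. Removing this diagonal disconnects $Z$. By (A), we get $d\geq4d-n-1$.
\end{proof}

This proves Theorem~\ref{th-main}.

\begin{proof}[Proof of Theorem~\ref{th-sharp}]
(1) Fix distinct elements $\alpha_1,\dots,\alpha_{2d-1}$ of $k$. Let $U$ be the variety of polynomials $p\in k[T]$ of degree less than $d$ with $p(\alpha_i)\notin\{0,1\}$ for all $i$. Assign two factors of $\Gg_a^r\times\Gg_m^s$ to each index $i\leq d$, and one factor to each index $i>d$. We map $U$ to the group as follows, writing $y=p(\alpha_i)$. For $i\leq d$, according to the factors assigned, use one of the classical Sidon curves
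\[
(y,y^2)\in\Gg_a^2,\qquad(y,y)\in\Gg_a\times\Gg_m,\qquad(y,1-y)\in\Gg_m^2.
\]
For $i>d$, use $y^2\in\Gg_a$ or $y\in\Gg_m$. The resulting map $f$ is an immersion, since $p(\alpha_1),\dots,p(\alpha_d)$ are coordinates on $U$.

The sum $f(p_1)+f(p_2)$ determines the sum and the product of $p_1(\alpha_i)$ and $p_2(\alpha_i)$ for $i\leq d$. It therefore determines the polynomial $p_1+p_2$. It then determines $(p_1p_2)(\alpha_i)$ for $i>d$ as well, where in the additive case we use $2p_1p_2=(p_1+p_2)^2-p_1^2-p_2^2$. Since $\deg(p_1p_2)\leq2d-2$, we know the polynomial $p_1p_2$. The pair $\{p_1,p_2\}$ consists of the roots of $Y^2-(p_1+p_2)Y+p_1p_2$ in $k(T)$. Hence $f(U)$ is a Sidon variety.

(2) Put $n=\dim G$ and embed $G$ in a projective space. Let $X$ be its intersection with $n-d$ general hypersurfaces of degree $2h$. By Bertini's theorem, $X$ is smooth and irreducible of dimension $d$, and it is closed in $G$.

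After cancellation, a non-trivial solution of \eqref{eq-bh} gives a relation $c_1y_1+\cdots+c_ty_t=0$ among $t\leq2h$ distinct points, with non-zero integers $c_i$ satisfying $\sum|c_i|\leq2h$. There are finitely many choices of $(c_i)$; fix one. Multiplication by $c_1$ is surjective on $G$, so the solutions in $G^t$ have dimension $(t-1)n$. Containing $t$ given distinct points imposes $t(n-d)$ independent linear conditions on the equations of $X$. For general $X$, the solutions in $X^t$ with distinct coordinates therefore have dimension at most
\[
(t-1)n-t(n-d)=td-n\leq2hd-n.
\]
If $n\geq2hd+1$, there are none. If $n\geq(2h-1)d+1$, their first coordinates lie in a proper closed subset of $X$, which we remove.

(3) Consider $\Pp^1$ with a modulus $\mathfrak m$ of degree $h+1$. Its generalized jacobian has dimension $h$. A non-trivial solution of \eqref{eq-bh} would give a non-constant function of degree at most $h$ that is congruent to $1$ modulo $\mathfrak m$, which is impossible. This is the geometric form of the Bose--Chowla construction \cite{bc}, and it attains the first bound.

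In characteristic zero, a general curve of genus $2h-1$ has no non-constant function of degree at most $h$ \cite[Ch.~V]{acgh}. It is thus a complete $B_h$ variety in its jacobian. For $h=2$, a smooth plane quartic serves in any characteristic. Finally, a curve of genus two is a symmetric Sidon variety in its jacobian \cite[Th.~1]{ffk}, and attains both bounds in Theorem~\ref{th-main}(3).
\end{proof}

\section{Final questions}

\begin{enumerate}
\item In characteristic zero, the least dimension of an abelian variety containing a closed $B_h$ variety of dimension $d$ is $2hd-1$, $2hd$ or $2hd+1$. Which value occurs for $d\geq2$?
\item Is the bound of Theorem~\ref{th-main}(1) attained for all $h\geq3$ and $d\geq2$?
\item Let $X$ be a subvariety of half dimension and bounded degree in a semiabelian variety over a large finite field. Suppose that a positive proportion of its rational points form a Sidon set. Must $X$ be geometrically a sum of curves, as it is for Weil restrictions and in Proposition~\ref{pr-primes}?
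\end{enumerate}

\end{document}
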